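# Complete Nonlinear Decay of Arbitrarily Weak $r$ Modes in Rapidly Rotating Polytropes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $l=m=2$ $r$ mode of rapidly and uniformly rotating $\Gamma=2$ polytropes, using the full compressible Euler equations in a fixed, harmonic, Newtonian potential. Simulations showed a catastrophic decay of this mode at large amplitude and left open whether there is a critical amplitude. We prove that for a generic star in a two-parameter family there is none. For a dense set of stars, an $r$ mode of any sufficiently small amplitude $A$, seeded with an arbitrarily small fraction $\delta^2$ of its energy, decays to amplitude $O(A^2)$. This takes a time of order $A^{-1}\ln(1/\delta)$, which is optimal. For a residual set of stars, almost complete decay occurs along a sequence of amplitudes tending to zero. No mode truncation is made, and shocks and surface breaking are allowed. The decay produces no differential rotation at first order in $A$, and the mode later revives.

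## I. Introduction

The $r$ modes of rotating stars are driven unstable by gravitational radiation [2]. Their astrophysical importance depends on the amplitude at which hydrodynamics removes their energy.

Early simulations found no decay at unit dimensionless amplitude [3] and breaking waves near amplitude three [4]. Longer Newtonian runs revealed a catastrophic decay in between [5]. Lin and Suen [6] traced it to a three-mode coupling and conjectured that the mode does not recover. Kastaun [1] found the decay for $\Gamma=2$ polytropes in the relativistic Cowling approximation. In his simulations, modes of amplitude three turned into differential rotation, while modes of amplitude one survived. He could not decide whether a critical amplitude exists, and suggested that a decay at small amplitude might also feed differential rotation. Simulations have since been extended to a dynamical spacetime [7].

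Small amplitudes have been studied with second-order perturbation theory [8], which predicts saturation by parametric instability [9–11]. Brink, Teukolsky and Wasserman [10] evolved about 5000 modes of a slowly rotating incompressible star and found decay at amplitudes near $10^{-4}$ in their normalization. Their network has a positive threshold, set by its detunings. Since the full inertial spectrum is dense, one expects the threshold to fall as modes are added. However, this does not show that exact resonances with nonzero coupling exist, or that they drain the mode. Nor does it control the omitted modes, the higher nonlinearities, or the surface, where the relative density perturbation is never small. Rigorous work on resonant rotating flow [12] treats incompressible fluids in fixed domains.

The present work settles these points for a family of compressible stars with a free surface. We keep the equation of state, the rapid rotation and the frozen gravitational field of [1], but take the field to be Newtonian and harmonic. To our knowledge, the result is the first proof of $r$-mode decay from the untruncated equations.

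Several ingredients are known. The relative energy method is due to Dafermos [13] and has been applied to flows with vacuum and to rotating stars [14]. Polynomial modes of this kind occur for rotating condensates and idealized planets [15]. The surface-trapped waves we use are counterparts of the thermal Rossby waves of a plane atmosphere [16]. The new steps are the construction of isolated resonant triads for a dense set of stars, the proof that their coupling is nonzero, and the passage to the full equations.

## II. Analytic tools

We work in the frame rotating with angular velocity $\boldsymbol\Omega=\Omega\hat z$, with cylindrical coordinates $(\varpi,\phi,z)$ and $\zeta=\varpi e^{i\phi}$. Units are chosen so that the pressure is $\rho^2/2$ and the gravitational plus centrifugal potential is $\Phi=(s\varpi^2+z^2)/2$. The equilibrium density is $\rho_0=(H_0)_+$, where $H_0=\frac12-\Phi$ and $H_\pm=\max(\pm H,0)$. The star $B=\{H_0>0\}$ has axis ratio $\sqrt s$.

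### A. Evolution equations

The equations of motion are

$$
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho v)=0,\\
&\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)+\tfrac12\nabla\rho^2+2\boldsymbol\Omega\times\rho v=-\rho\nabla\Phi .
\end{aligned}\tag{1}
$$

We call a weak solution *admissible* if it conserves its finite mass and if its energy $E=\int(\frac12\rho v^2+\frac12\rho^2+\rho\Phi)$ never exceeds the initial value. No smoothness is assumed.

For a smooth flow with $\rho=H_0+h$ and $v=u$, the pair $X=(h,u)$ obeys

$$
\begin{aligned}
\partial_tX&=\mathcal LX+Q(X,X),\\
\mathcal LX&=-\big(\nabla\cdot(H_0u),\;2\boldsymbol\Omega\times u+\nabla h\big),\\
2Q(X,X')&=-\big(\nabla\cdot(hu'+h'u),\;u\cdot\nabla u'+u'\cdot\nabla u\big).
\end{aligned}\tag{2}
$$

The operator $\mathcal L$ is antisymmetric for the energy product

$$
\langle X,X'\rangle=\int_B(\bar hh'+H_0\,\bar u\cdot u').\tag{3}
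$$

Let $V_l$ be the space of polynomial pairs with $\deg h\le l$ and $\deg u\le l-1$. Then $\mathcal LV_l\subset V_l$ and $Q(V_l,V_k)\subset V_{l+k-2}$. Each $V_l$ therefore has an orthogonal basis of modes, $\mathcal LX=-i\omega X$, with real $\omega$.

### B. Relative energy

Fix a smooth, axisymmetric, compactly supported cutoff $\chi$ that equals one near the closure of $B$. For a real polynomial pair $X$, put $H=H_0+\chi h$ and $U=\chi u$. The *state* $X$ is the flow with density $H_+$ and velocity $U$. Its distance $\Delta$ from a flow $(\rho,v)$ is defined by

$$
\Delta^2=\int\Big(\tfrac12\rho|v-U|^2+G\Big),\qquad G=\tfrac12(\rho-H_+)^2+\rho H_- .\tag{4}
$$

This is a nonlinear analogue of the oscillation energy of [1]. Note that $G=\frac12\rho^2-\rho H+\frac12H_+^2$. Changing $H$ by $h'$ thus raises $G$ by at most $|\rho-H_+||h'|+h'^2/2$. Consequently, changing $X$ by $O(\epsilon)$ replaces $\Delta$ by at most $C(\Delta+\epsilon)$.

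**Lemma 1.** *Let $X(t)$ be a real polynomial pair of fixed degree, with $X$ and $\partial_tX$ of size $O(A)$. Suppose it solves Eq. (2) up to an error $O(\epsilon)$, where $A^3\le\epsilon\le A$. For small $A$, every admissible solution satisfies*

$$
\Delta(t)\le C\big(\Delta(0)+\epsilon/A\big)e^{CAt}.\tag{5}
$$

*Proof.* We have

$$
\Delta^2=E+\int\big[\rho(\tfrac12U^2-H-\Phi)-\rho v\cdot U+\tfrac12H_+^2\big].
$$

Define $v'=v-U$ and the residuals

$$
R_h=\partial_tH+\nabla\cdot(HU),\qquad R_u=\partial_tU+U\cdot\nabla U+2\boldsymbol\Omega\times U+\nabla(H+\Phi).
$$

Test the mass equation with $\frac12U^2-H-\Phi$ and the momentum equation with $-U$. Use also

$$
\frac{d}{dt}\int\tfrac12H_+^2=\int\big(H_+R_h-\tfrac12H_+^2\,\nabla\cdot U\big).
$$

Together with $E(t)\le E(0)$, this gives

$$
\Delta^2\Big|_0^t\le-\int_0^t\!\!\int\big[\rho\,(v'\cdot\nabla U)\cdot v'+G\,\nabla\cdot U+\rho v'\cdot R_u+(\rho-H_+)R_h\big].\tag{6}
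$$

The first two terms have spatial integral at most $CA\Delta^2$. Where $\chi=1$, the residuals are $O(\epsilon)$, and the last two terms contribute at most $C\epsilon(\Delta+\Delta^2)$.

Where $\chi\ne1$, the residuals are only $O(A)$. There, however, $H\le-c<0$, so $H_+=0$ and $\rho\le G/c$. The contribution is again at most $CA\Delta^2$. Since $\epsilon\Delta\le A\Delta^2+\epsilon^2/A$, Gronwall's inequality gives Eq. (5). ∎

Global existence for Eq. (1) is not known. The lemma, and hence our theorem, also holds for the Navier–Stokes equations in a large corotating container with viscosities at most $A^3$. In that setting the theory of global finite-energy solutions applies, since $\Gamma>3/2$ [18]. The viscous stress $\mathsf S$ only adds $-\int\mathsf S(\nabla v):\nabla v'\le\frac14\int\mathsf S(\nabla U):\nabla U=O(A^5)$ to the growth rate of $\Delta^2$.

### C. General properties of eigenfunctions

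The *block* $(l,m)$, with $m\ge0$, is the part of $V_l\ominus V_{l-1}$ with azimuthal dependence $e^{im\phi}$. Its functions $h$ have degree $l$ and are orthogonal on $B$ to all polynomials of lower degree. We measure frequencies by $w=\omega/2\Omega$, so that $w>0$ is prograde.

Put $\partial_+=2\partial_{\bar\zeta}$, $\partial_-=2\partial_\zeta$ and $u_\pm=e^{\pm i\phi}(u_\varpi\pm iu_\phi)$. For $0<|w|<1$, a mode is determined by $h$:

$$
2i\Omega\,u_\pm=\frac{\partial_\pm h}{w\mp1},\qquad 2i\Omega\,u_z=\frac{\partial_zh}{w}.\tag{7}
$$

Rescale $\varpi$ so that $B$ becomes the unit ball and $H_0=(1-r^2)/2$. The continuity equation then reads

$$
(\mathcal T-\lambda\mathcal Z)h=\beta h,\qquad
\lambda=1+\frac{1-w^2}{sw^2},\qquad
\beta=\frac mw-\frac{4\Omega^2(1-w^2)}{s},\tag{8}
$$

where $\mathcal T=-\nabla\cdot H_0\nabla$ and $\mathcal Z=-\partial_zH_0\partial_z$.

An orthonormal basis for the functions $h$ of the block is

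$$
e_j=\sqrt{2l+3}\;r^LP_j^{(0,L+1/2)}(2r^2-1)\,Y_L^m,\qquad L=l-2j,
$$

with $0\le j\le J=\lfloor(l-m)/2\rfloor$. On the unit sphere we take $Y_L^m$ to be $\zeta^m$ times a polynomial in $z$ with positive leading coefficient. Then

$$
\begin{aligned}
zY_L^m&=b_{L+1}Y_{L+1}^m+b_LY_{L-1}^m,\qquad b_L^2=\frac{L^2-m^2}{4L^2-1},\\
\zeta Y_L^m&=\sqrt{\tfrac{(L+m+1)(L+m+2)}{(2L+1)(2L+3)}}\,Y_{L+1}^{m+1}-\sqrt{\tfrac{(L-m)(L-m-1)}{4L^2-1}}\,Y_{L-1}^{m+1}.
\end{aligned}\tag{9}
$$

Let $f_j\propto r^{L-1}P_j^{(1,L-1/2)}(2r^2-1)Y_{L-1}$ be the polynomials of degree $l-1$ that are orthonormal for the weight $H_0$. For $h=\sum c_je_j$, put $g=\sum c_jY_L^m$. The gradient formula for spherical harmonics and the derivative formulas for Jacobi polynomials give

$$
\partial_kh=\sum_j\sqrt{W_j}\,[n_kg]_{L-1}\,f_j,\qquad W_j=(j+1)(2l+1-2j).\tag{10}
$$

Here $(n_+,n_-,n_z)=(\zeta,\bar\zeta,z)$ on the sphere, and $[\,\cdot\,]_{L-1}$ is the coefficient of $Y_{L-1}$.

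The action of $\mathcal T$ can be read off the leading term $r^lY_L^m$, and that of $\mathcal Z$ follows from Eq. (10):

$$
\begin{aligned}
\mathcal Te_j&=T_je_j,\qquad T_j=\tfrac12[l(l+3)-L(L+1)]\ge(j+1)l,\\
\int\bar h\,\mathcal Zh&=\sum_jW_j\,|b_Lc_j+b_{L-1}c_{j+1}|^2.
\end{aligned}\tag{11}
$$

Thus $\mathcal T-\lambda\mathcal Z$ is a real tridiagonal matrix with simple eigenvalues $\beta_0<\dots<\beta_J$. A mode has *index* $N$ if $\beta=\beta_N$ in Eq. (8).

We have $W_j+W_{j-1}=2T_j+1$, and $b_L$ increases with $L$ for $m\ge1$. In row $j$ of $\mathcal Z$, the diagonal entry and the sum of the off-diagonal entries are therefore each at most

$$
b_{\min(L+2,\,l)}^2\,(2T_j+1).\tag{12}
$$

**Lemma 2.** *For fixed $m\ge1$ and $\lambda>1$, each $\beta_N$ decreases strictly with $l$.*

*Proof.* Let $-\mathbf L^2$ be the Laplacian on the sphere. Acting on $g$, Eq. (11) says that $2\mathcal T=l(l+3)-\mathbf L^2$ and $2\mathcal Z=z[(l+1)(l+2)-\mathbf L^2]z$. Equation (8) becomes

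$$
-\big[(1-z^2)(\lambda z^2-1)g'\big]'+(\lambda z^2-1)\Big[\frac{m^2}{1-z^2}-l(l+3)\Big]g=2\beta g.
$$

Regard this as a Sturm–Liouville problem on $\lambda^{-1/2}<z<1$, with boundedness at both ends. Our $J+1$ eigenfunctions are bounded, and each has at most $J$ zeros in $0<z<1$. By the oscillation theorem they are its lowest $J+1$ eigenfunctions. On this interval the potential decreases strictly with $l$. ∎

### D. Mode coupling

Let $X_1,X_2,X_3$ be polynomial modes with $\omega_1+\omega_2+\omega_3=0$. Define $K_1=2\langle\bar X_1,Q(X_2,X_3)\rangle$, and define $K_2,K_3$ cyclically. Write $S(u)$ for the symmetrized gradient, in unscaled coordinates. Parts (b) and (c) below are versions of known properties [8,17]. We prove them here, including the surface terms.

**Lemma 3.**

*(a) $K_1=\int_B[\,2H_0\,u_2\cdot S(u_1)u_3+h_2h_3\nabla\cdot u_1\,]$.*

*(b) If no $\omega_j$ vanishes, then $K_j=-i\omega_jk$ with a common constant $k$.*

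*(c) If $X$ is a mode of a block with $0<|w|<1$, then $Q(X,\bar X)$ is orthogonal to all polynomial modes of zero frequency.*

*Proof.* (a) The mode equations give $\nabla\cdot(H_0u_j)=i\omega_jh_j$ and

$$
u_3\cdot\nabla h_1+u_1\cdot\nabla h_3=-i\omega_2\,u_1\cdot u_3,
$$

and likewise with $2\leftrightarrow3$. Integration by parts then yields

$$
K_1=\int_B\big[2H_0u_2\cdot S(u_1)u_3-u_1\cdot\nabla(h_2h_3)\big]-\oint h_1(h_2u_3+h_3u_2)\cdot n .
$$

Integrate the second term by parts as well. On the surface, $u_j\cdot n=-i\omega_jh_j/|\nabla H_0|$. The three surface terms therefore cancel.

(b) Put $\xi_j=iu_j/\omega_j$ and $\psi_j=h_j/(i\omega_j)$, so that

$$
\nabla\cdot(H_0\xi_j)=-h_j,\qquad \nabla\psi_j=u_j+2\boldsymbol\Omega\times\xi_j.
$$

Associate with any pair $(\xi,\psi)$ the operator $D=\xi\cdot(\nabla+\boldsymbol\Omega\times\mathbf r)+\psi$ and the number $M(D)=\int_BH_0\psi$. The commutator $[D,D']$ corresponds to the pair

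$$
\big([\xi,\xi'],\;\xi\cdot\nabla\psi'-\xi'\cdot\nabla\psi+2\boldsymbol\Omega\cdot(\xi\times\xi')\big).
$$

Hence $M([D,D_3])=\int_B(H_0u_3\cdot\xi-h_3\psi)$. Let $M_3=M([[D_1,D_2],D_3])$, and define $M_1,M_2$ cyclically. The Jacobi identity gives $M_1+M_2+M_3=0$. Explicitly,

$$
-i\omega_2M_3=\int_B\big[H_0u_3\cdot[\xi_1,u_2]+h_3(\xi_1\cdot\nabla h_2+u_1\cdot u_2)\big].
$$

Exchanging $2\leftrightarrow3$ on the right gives $i\omega_3M_2$. Add the two expressions and integrate by parts. With $k_1=iK_1/\omega_1$, the result is

$$
k_1=\Sigma+i\omega_2M_3-i\omega_3M_2,\qquad
\Sigma=\int_B\sum_{\rm cyc}h_1u_2\cdot u_3+\oint\frac{h_1h_2h_3}{|\nabla H_0|}.
$$

Since $\Sigma$ is symmetric, $k_1-k_2=-i\omega_3(M_1+M_2+M_3)=0$.

(c) Only axisymmetric stationary modes matter. These have the form $u=u_\phi(\varpi)\hat\phi$, so their divergence vanishes and their strain has only a $\varpi\phi$ component. For the mode $X$, the profile $he^{-im\phi}$ can be taken real. Equation (7) then gives $\mathrm{Re}(u_\varpi\bar u_\phi)=0$, and the integrand in (a) vanishes. ∎

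## III. Stellar models

The $r$ mode is the exact solution $h\propto z\zeta^2$ in the block $(3,2)$. By Eq. (7) its velocity is divergence-free. Its frequency is $w=-w_r$, where $w_r$ is the smallest positive root of

$$
(1-w_r)(1-4\Omega^2w_r^2)=2sw_r .\tag{13}
$$

For $s=1$ and $\Omega\to0$ this gives the familiar $|\omega|=2\Omega/3$. We write $X_0$ for the mode with unit norm and put $\nu_0=2\Omega w_r$. The $r$-mode amplitude of an arbitrary flow is

$$
\alpha=\Big|\int\chi\,\big[\rho v\cdot\bar u_0+(\rho-\rho_0)\bar h_0\big]\Big|.
$$

For a flow at distance $\Delta$ from a state $X=O(A)$, the Cauchy–Schwarz inequality gives $\alpha=|\langle X_0,X\rangle|+O(\Delta+A^2)$.

We consider the open family of stars

$$
\mathcal P=\{p=(s,\Omega):\ s>0,\ \Omega>0,\ \tfrac13<w_r<0.47\}.
$$

Equation (13) implies $s<1$ on $\mathcal P$. A spherical gravitational potential corresponds to $s=1-\Omega^2$, and these stars lie in $\mathcal P$ for $0<\Omega\le0.93$. Their axis ratios range from 1 to below 0.4, which includes the values 0.85 and 0.7 used in [1].

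Let $\lambda_r$ be the value of $\lambda$ for the $r$ mode. The pair $(\lambda_r,w_r)$ can serve as coordinates on $\mathcal P$. For the $r$ mode, Eq. (8) reads $\beta=3-\lambda_r$. Another block $(l,2)$ therefore contains the same frequency only if

$$
\det\big[\mathcal T-3-\lambda_r(\mathcal Z-1)\big]=0 .
$$

For $l=2$ this would require $\lambda_r=1$, which is impossible. For $l\ge4$ the determinant is a polynomial in $\lambda_r$ that is nonzero at $\lambda_r=0$. Thus only countably many values of $\lambda_r$ are exceptional. We call the remaining stars *regular*. They are dense in $\mathcal P$.

## IV. Results

**Theorem.** *There is a dense set $\mathcal S\subset\mathcal P$ such that each $p_*\in\mathcal S$ has unit modes $X_1,X_2$ and a constant $\kappa>0$ with the following properties. The modes have azimuthal numbers $m+2$ and $-m$, with $m>4$, and frequencies $-\nu_1,-\nu_2<0$, with $\nu_1+\nu_2=\nu_0$. For $0<\delta<1$, define $X(t)=\sum_{j=0}^2a_jX_je^{i\nu_jt}+\mathrm{c.c.}$ by*

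$$
\begin{aligned}
&a_0=A\cos\vartheta,\qquad a_1=A\sqrt{\delta^2+\tfrac{\nu_1}{\nu_0}\sin^2\vartheta},\qquad a_2=A\sqrt{\tfrac{\nu_2}{\nu_0}}\,\sin\vartheta,\\
&\dot\vartheta=\kappa\sqrt{\nu_0\nu_2}\;a_1,\qquad\vartheta(0)=0 .
\end{aligned}\tag{14}
$$

*Let $t_*$ be the time at which $\vartheta=\pi/2$, so that*

$$
t_*=\frac{\ln(1/\delta)+O(1)}{\kappa\sqrt{\nu_1\nu_2}\,A}.
$$

*There are constants $C$ and $A_0>0$, depending only on $p_*$ and $\delta$, such that for $A\le A_0$ and $|p-p_*|\le A$, every admissible solution for the star $p$ obeys*

$$
\Delta(t)+\big|\alpha(t)-|a_0(t)|\big|\le C\big(\Delta(0)+A^2+|p-p_*|\big)\tag{15}
$$

*for $0\le t\le2t_*$, provided $\Delta(0)\le A$. Here $\Delta(t)$ is the distance from the state $X(t)$.*

In particular, take $p=p_*$ and the initial state $A(X_0+\delta X_1)+\mathrm{c.c.}$ Then the $r$-mode amplitude falls from $A+O(A^2)$ to $O(A^2)$.

**Corollary.** *The following holds for a residual set of stars in $\mathcal P$, that is, one containing a countable intersection of dense open sets. For every $\varepsilon>0$ there are an amplitude $A<\varepsilon$ and a polynomial seed of relative energy norm at most $\varepsilon$ such that every admissible solution starting from the seeded $r$ mode later has $\alpha\le\varepsilon A$.*

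Sections IV A–D construct the triads, and Sec. IV E completes the proofs.

### A. Modes of high degree

Let $l\to\infty$ with $m/l\to\mu\in(0,1]$, and let the star converge in $\mathcal P$. Define

$$
\tau^2=1-\mu^2,\qquad y^2=\frac{\tau^2}{\tau^2+s\mu^2},\qquad w_N(y)=\sqrt{y^2+\frac{1-y^2}{(2N+1)^2}} .\tag{16}
$$

Here $y$ is the edge of the band of interior waves, and the $w_N$ belong to waves trapped at the surface.

**Lemma 4.**

*(a) If frequencies of the blocks $(l,m)$ converge to $w$ with $y<|w|<1$, then $w=w_N(y)$ for some $N\ge1$, and the modes eventually have index $N$.*

*(b) If $\tau>0$, there are frequencies converging to $w_1(y)$ and frequencies converging to $-y$.*

*Proof.* Put $\theta=\lambda\tau^2$, so that

$$
1-\theta=\frac{\mu^2(w^2-y^2)}{w^2(1-y^2)}.
$$

By Eq. (11), the entries of $(\mathcal T-\lambda\mathcal Z)/l$ converge to those of

$$
(\mathcal Jc)_j=(1-\tfrac\theta2)(2j+1)c_j-\tfrac\theta2\big[jc_{j-1}+(j+1)c_{j+1}\big].\tag{17}
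$$

Suppose $|w|>y$, so that $\theta<1$. Put $\gamma=\sqrt{1-\theta}$ and $q=(1-\gamma)/(1+\gamma)$. On generating functions $\sum c_jx^j$, the operator $\mathcal J$ acts as

$$
\frac{2(x-q)(1-qx)}{(1+q)^2}\,\partial_x+1-\frac\theta2(1+x).
$$

Its eigenfunctions that are analytic in the unit disc are

$$
\sum_jc_jx^j=\frac{(x-q)^N}{(1-qx)^{N+1}},\qquad N=0,1,\dots,\tag{18}
$$

with eigenvalues $(2N+1)\gamma$.

The bound (12) gives $\mathcal T-\lambda\mathcal Z\ge(1-\theta-o(1))\mathcal T$. Unit eigenvectors with bounded $\beta_N/l$ therefore have bounded $\sum(j+1)|c_j|^2$ and are precompact in $\ell^2$. Their limits are eigenvectors of $\mathcal J$, and orthogonality is preserved. Truncations of (18) give the matching upper bounds by the min–max principle. Hence $\beta_N/l\to(2N+1)\gamma$ for each fixed $N\le J$.

In the limit, Eq. (8) becomes $(2N+1)\gamma=\mu/w$, which means $w=w_N(y)$. Since $w_0=1$, this proves (a). The function $3\gamma-\mu/w$ changes sign at $w_1(y)$, which gives the first sequence in (b).

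For $|w|<y$ we have $\theta>1$. The test vector with $c_j=1$ for $j<n$, and zero otherwise, has Rayleigh quotient $(1-\theta)n+\theta/2$. Therefore $\beta_0/l\to-\infty$. For large $l$, the difference $\beta_0-\beta$ is thus positive just below $w=-y$ and negative just above it. This gives the second sequence. ∎

### B. Exact resonances

Fix a regular star $p_0$. Choose $y$, and thereby $\mu$, so that

$$
y+w_1(y)=w_r,\qquad w_1(y)=\tfrac13\sqrt{1+8y^2}.\tag{19}
$$

Since $w_1(0.12)>0.352$, the solution lies in $0<y<0.12$. In this range

$$
y<w_2(y)<w_1(y)-y<\tfrac13 .\tag{20}
$$

Indeed, $w_2$ increases to $w_2(0.12)=0.232$, while $w_1-y$ decreases from $1/3$ to a value above $0.232$.

For large $l$, put $m=\lfloor\mu l\rfloor$. We select two modes:

- $X_1$ has the smallest frequency above $-\frac12$ in the block $(l+1,m+2)$.
- $Y$ has the largest frequency below $\frac12$ in the block $(l,m)$.

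By Lemma 4, their frequencies tend to $-y$ and $w_1(y)$, uniformly near $p_0$. They are continuous in $p$, because no frequency crosses $\pm\frac12$. The mode $Y$ has index 1. The mode $X_1$ has index 0, since otherwise $\beta_0-\beta$ would vanish between $-\frac12$ and its frequency.

Now vary $w_r$ along a short arc through $p_0$, keeping $\lambda_r$ and $\mu$ fixed. All stars on this arc are regular. Along it, $y^2/(1-y^2)$ is proportional to $w_r^2/(1-w_r^2)$, so

$$
\frac{dy}{dw_r}=\frac{y(1-y^2)}{w_r(1-w_r^2)}<0.41 .
$$

Also $dw_1/dy<0.32$. The limiting detuning $w_r-y-w_1(y)$ therefore increases strictly through zero at $p_0$.

By the intermediate value theorem, there are regular stars $p_l\to p_0$ at which $X_0$, $X_1$ and $X_2=\bar Y$ are exactly resonant. All limits below are taken along this sequence.

### C. The coupling does not vanish

Since $\nabla\cdot u_0=0$, Lemma 3(a) shows that the coupling is the complex conjugate of $\int_B2H_0\,\bar u_1\cdot S(u_0)u_Y$. Up to a constant factor, the $r$-mode velocity is

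$$
(u_+,u_-,u_z)=\Big(0,\ \frac{4z\zeta}{1-w_r},\ -\frac{\zeta^2}{w_r}\Big).
$$

For any vectors $a,b$ we thus have

$$
a\cdot S(u_0)b\;\propto\;2w_r\,z\,a_+b_+-(1-2w_r)\,\zeta\,(a_+b_z+a_zb_+).
$$

Insert Eq. (7), and write $-\tilde y$ and $\tilde w$ for the frequencies of $X_1$ and $Y$. The coupling is then a nonzero multiple of

$$
\frac{2sw_r\,I_1}{(1-\tilde y)(1-\tilde w)}+(1-2w_r)\Big[\frac{I_2}{(1-\tilde y)\tilde w}+\frac{I_3}{\tilde y(1-\tilde w)}\Big],\tag{21}
$$

where, on the unit ball,

$$
I_1=\int H_0\,z\,\overline{\partial_-h_1}\,\partial_+h_Y,\qquad
I_2=\int H_0\,\zeta\,\overline{\partial_-h_1}\,\partial_zh_Y,\qquad
I_3=\int H_0\,\zeta\,\overline{\partial_zh_1}\,\partial_+h_Y .
$$

All three coefficients in (21) are positive. We show that, with suitable normalizations, all three integrals are positive for large $l$.

*Limits of the eigenvectors.* Let $c_j$ and $d_j$ be the coefficients of $h_Y$ and $h_1$. For $Y$, the limiting parameter is $\gamma=\mu/(3w_1)<\mu$. Since $s<1$ implies $\tau\le y$, we have

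$$
\theta\le\frac{9y^2}{1+8y^2}<\frac18 .
$$

For $X_1$, the limits are $\theta=1$ and $\beta/l=-\mu/y$. Normalize by $c_0=-q$ and $d_0=1$. The three-term recurrences then give, for each fixed $j$,

$$
c_j\to jq^{j-1}-(j+1)q^{j+1},\qquad d_j\to \mathrm L_j(-2\mu/y).\tag{22}
$$

The first limit is Eq. (18) with $N=1$. The second holds because Eq. (17) with $\theta=1$ is the recurrence of the Laguerre polynomials $\mathrm L_j$.

*Uniform bounds.* By (12) and $\theta<1/8$, there is a $j_0$ such that

$$
|c_j|\le\tfrac1{10}\max(|c_{j-1}|,|c_{j+1}|)
$$

for $j\ge j_0$ and large $l$. Induction downward from the last row gives $|c_j|\le C\,10^{-j}$.

For $d_j$, take $j_0$ large and $\eta$ small. In the rows $j_0\le j\le\eta l$ of $\mathcal T-\lambda\mathcal Z-\beta$, the diagonal entry is $T_j/2$ and both off-diagonal entries are $-T_j/4$, up to small relative errors. Hence $|d_{j+1}|\le4\max(|d_j|,|d_{j-1}|)$ in these rows.

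For $j>\eta l$, the quantity $4\lambda b_{L+2}^2$ stays below one by a fixed margin. By (12) and $\beta<0$, these rows are strictly diagonally dominant. The largest $|d_j|$ therefore occurs at some $j\le\eta l$. It follows that $|d_j|\le C\,4^j$ for all $j$.

*Limits of the integrals.* The derivatives of $h_1$ are orthogonal, with weight $H_0$, to all polynomials of degree below $l$. We thus need only the degree-$l$ part of $zf_j$ and $\zeta f_j$. It consists of the two angular terms in Eq. (9), each multiplied by a ratio of leading Jacobi coefficients. The term that raises the angular degree keeps the label $j$, and the other has the label $j+1$. Their squared radial factors are, respectively,

$$
\frac{(l-j+\frac12)(l-j+\frac32)}{(l+\frac32)(l+\frac52)}\to1,\qquad
\frac{(j+1)(j+2)}{(l+\frac32)(l+\frac52)}\to0 .
$$

Both are at most one. By Eq. (10), each $I_k/l$ is a sum whose terms are bounded by $C(j+1)(4/10)^j$. Dominated convergence gives

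$$
\begin{aligned}
I_1/l&\to\tfrac14\tau\sum_j(j+1)\,d_j^-c_j^+,\\
I_2/l&\to\tfrac14\tau(1+\mu)\sum_j(j+1)\,d_j^-c_j^z,\\
I_3/l&\to\tfrac14\tau(1+\mu)\sum_j(j+1)\,d_j^zc_j^+ .
\end{aligned}\tag{23}
$$

Here, in terms of the limits (22),

$$
\begin{aligned}
c_j^z&=c_j+c_{j+1},& c_j^+&=(1+\mu)c_{j+1}-(1-\mu)c_j,\\
d_j^z&=d_j+d_{j+1},& d_j^-&=(1+\mu)d_j-(1-\mu)d_{j+1}.
\end{aligned}
$$

*Signs.* All four sequences are positive:

- We have $c_j>0$ for $j\ge1$, and $c_0+c_1=(1-2q)(1+q)>0$. Thus $c_j^z>0$.
- We have $c_0<0$ and $c_{j+1}>qc_j$. Moreover, $\gamma<\mu$ implies $(1+\mu)q>1-\mu$. Thus $c_j^+>0$.
- Laguerre polynomials are positive at negative argument. Thus $d_j^z>0$.
- Their recurrence gives $d_{j+1}\le(2+2/y)d_j$. Since $1-\mu\le y^2$ and $2y^2+2y<1$, we get $d_j^->0$.

The coupling is therefore nonzero for all large $l$.

### D. Absence of further resonances

Up to complex conjugation, the triad produces the following quadratic terms. The frequencies listed are limiting values, with $w_1=w_1(y)$.

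| Row | Product | Azimuthal number | Maximal degree | Frequency $w$ |
|---|---|---|---|---|
| 1 | $X_1\bar Y$ | $2$ | $2l-1$ | $-w_r$ |
| 2 | $X_0Y$ | $m+2$ | $l+1$ | $-y$ |
| 3 | $\bar X_0X_1$ | $m$ | $l+2$ | $w_1$ |
| 4 | $X_0X_1$ | $m+4$ | $l+2$ | $-w_r-y$ |
| 5 | $X_1X_1$ | $2m+4$ | $2l$ | $-2y$ |
| 6 | $YY$ | $2m$ | $2l-2$ | $2w_1$ |
| 7 | $\bar X_0Y$ | $m-2$ | $l+1$ | $w_r+w_1$ |
| 8 | $X_1Y$ | $2m+2$ | $2l-1$ | $w_1-y$ |
| 9 | $X_0X_0$ | $4$ | $4$ | $-2w_r$ |
| 10 | $X_j\bar X_j$ | $0$ | $2l$ | $0$ |

We claim that, for large $l$, rows 1–3 resonantly drive only $X_0$, $X_1$ and $Y$, and that the other rows drive no mode resonantly.

Row 1 is settled by regularity of the star. In row 2, $X_1$ has the lowest index and the highest available degree, so Lemma 2 excludes any other mode. In row 9, the only candidate is $h=\zeta^4$, which would need $\beta=4$, whereas $\beta<0$. Row 10 is Lemma 3(c).

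Suppose that one of rows 3–8 had an additional resonant mode for infinitely many $l$. In these rows, the ratio of azimuthal number to maximal degree tends to $\mu$. Along a subsequence, Lemma 4(a) therefore applies with some $y'\le y$. Each listed frequency satisfies $y<|w|<1$, so it would have to equal some $w_N(y')$. These values lie in $[\frac13,w_1]$ for $N=1$ and in $(0,w_2(y)]$ for $N\ge2$.

The frequencies in rows 4 and 5 are negative, and those in rows 6 and 7 exceed $w_1$. The frequency in row 8 lies in the gap (20). In row 3 the mode would have index 1, and Lemma 2 forces it to be $Y$. This proves the claim.

Let $\mathcal S$ consist of the stars $p_l$ with sufficiently large $l$, for all regular $p_0$. This set is dense in $\mathcal P$.

### E. $R$-mode decay

*Proof of the theorem.* Fix $p_*\in\mathcal S$ and its triad, now with unit norms. Apply Lemma 3(b) to $(\bar X_0,X_1,X_2)$. By Sec. IV C, we can choose the phase of $X_2$ so that $\kappa=ik>0$. By Sec. IV D, the resonant part of Eq. (2) is exactly

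$$
\dot a_0=-\nu_0\kappa\,a_1a_2,\qquad \dot a_1=\nu_1\kappa\,a_0\bar a_2,\qquad \dot a_2=\nu_2\kappa\,a_0\bar a_1 .
$$

Substitution shows that Eq. (14) solves this classical three-wave system. The time $t_*$ satisfies

$$
\kappa\sqrt{\nu_1\nu_2}\,A\,t_*=\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\delta^2\nu_0/\nu_1+\sin^2\vartheta}}=\ln\frac1\delta+O(1).
$$

Every remaining quadratic term has the form $aa'Fe^{-i\omega t}$. Here $F$ is a polynomial pair orthogonal to the kernel of $\mathcal L+i\omega$ in a finite-dimensional invariant space. We can therefore solve $-(\mathcal L+i\omega)Z=F$ for a polynomial pair $Z$, and add $aa'Ze^{-i\omega t}$ to $X(t)$.

There are finitely many such corrections, each of size $O(A^2)$. Since $\dot a_j=O(A^2)$, the corrected pair solves Eq. (2) for the star $p_*$ up to $O(A^3)$. For the star $p$, the error is of order $\epsilon=A^3+A|p-p_*|$.

Now apply Lemma 1. The exponential factor is bounded on $[0,2t_*]$, because $At_*$ does not depend on $A$. Removing the corrections costs $O(A^2)$. Together with the estimate for $\alpha$ in Sec. III, this proves Eq. (15). ∎

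*Proof of the corollary.* For each integer $n\ge2$ and each $p_*\in\mathcal S$, take $\delta=1/n$ and choose $A<\min(A_0,1/n)$ with $CA\le1/(2n)$. By Eq. (15), there is an open neighborhood of $p_*$ in which the initial state $X(0)$ leads to $\alpha(t_*)\le A/n$.

Shrink this neighborhood so that $X(0)$ differs from the $r$ mode of each of its stars by a relative amount of at most $2/n$. The union of these neighborhoods over $p_*\in\mathcal S$ is open and dense. The intersection of the unions over $n$ is the required residual set. ∎

The scaling of the decay time is optimal. For any star in $\mathcal P$, apply the same construction to the $r$ mode alone, which needs only rows 9 and 10. Lemma 1 gives

$$
\Delta(t)\le C(\Delta(0)+A^2)e^{CAt},
$$

with $C$ independent of the seed. For small $\delta+A$, no seed of relative size $\delta$ can therefore halve the amplitude before a time $cA^{-1}\ln[1/(\delta+A)]$. A plateau must precede the decay, as was observed at large amplitude in [1,5].

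### F. Rotation profile

Take $p=p_*$ and $\Delta(0)=0$. The pair $X(t)$ has no axisymmetric part. By Eq. (15), the $\phi$-averaged densities of mass and angular momentum change only by $O(A^2)$, in $L^1$ on the support of $\chi$. Storing the lost energy in differential rotation would require a change of order $A$. The energy goes into the two daughter modes instead.

At $t_*$, the pair $X$ has no component with azimuthal number 2 either. Hence the current multipole $J_{22}$ used in [1], evaluated with the cutoff $\chi$, is also $O(A^2)$.

At $2t_*$ we have $\vartheta=\pi$, and so $\alpha=A+O(A^2)$. Complete decay thus requires neither first-order differential rotation nor irreversibility. The expectations of [1] and [6] on these points do not hold for these solutions.

## V. Summary and Discussion

We have proved that the $r$ mode of a generic star in the family $\mathcal P$ has no critical amplitude for decay. On a dense set of stars, the seeded mode loses all but a fraction $O(A^2)$ of its energy at every sufficiently small amplitude $A$. Compared with [1], this lowers the amplitude at which decay is established from above unity to arbitrarily small values, and it determines the whole decay curve. Compared with the mode networks [9–11], it removes the truncation and the threshold. It also includes rapid rotation, compressibility and a moving surface.

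The mechanism is an asymmetric triad. One daughter is a retrograde wave at the edge of the interior band, and the other is a prograde wave trapped at the surface. Gaps in the spectrum of the trapped waves isolate the triad. A positivity property prevents its coupling from vanishing.

The result has limits. The potential is Newtonian, harmonic and fixed, so the theorem does not cover the two relativistic models of [1]. "Generic" is meant in the sense of Baire category, and the residual set may have zero measure. The constants depend on the triad, and we have not estimated $A_0$. Perturbations other than the seed must be small enough for Eq. (15) to be informative. Larger ones may excite secondary instabilities and prevent the revival. Finally, a fixed viscosity restores a threshold [9,10], so we obtain no saturation amplitude for real neutron stars.

Both daughters are concentrated near the surface at low latitudes. This suggests that similar triads exist for more general potentials and metrics. Proving this would require a replacement for the invariant polynomial spaces used here.

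## References

[1] W. Kastaun, Phys. Rev. D **84**, 124036 (2011), arXiv:1109.4839.

[2] N. Andersson, Astrophys. J. **502**, 708 (1998); J. L. Friedman and S. M. Morsink, *ibid.* **502**, 714 (1998).

[3] N. Stergioulas and J. A. Font, Phys. Rev. Lett. **86**, 1148 (2001).

[4] L. Lindblom, J. E. Tohline, and M. Vallisneri, Phys. Rev. Lett. **86**, 1152 (2001).

[5] P. Gressman, L.-M. Lin, W.-M. Suen, N. Stergioulas, and J. L. Friedman, Phys. Rev. D **66**, 041303 (2002).

[6] L.-M. Lin and W.-M. Suen, Mon. Not. R. Astron. Soc. **370**, 1295 (2006), arXiv:gr-qc/0409037.

[7] J. K. Yu and A. Melatos, arXiv:2610.29259.

[8] A. K. Schenk, P. Arras, É. É. Flanagan, S. A. Teukolsky, and I. Wasserman, Phys. Rev. D **65**, 024001 (2002).

[9] P. Arras *et al.*, Astrophys. J. **591**, 1129 (2003).

[10] J. Brink, S. A. Teukolsky, and I. Wasserman, arXiv:gr-qc/0409048 and arXiv:gr-qc/0410072.

[11] R. Bondarescu, S. A. Teukolsky, and I. Wasserman, Phys. Rev. D **76**, 064019 (2007); **79**, 104003 (2009).

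[12] A. Babin, A. Mahalov, and B. Nicolaenko, Indiana Univ. Math. J. **48**, 1133 (1999); F. Golse, A. Mahalov, and B. Nicolaenko, arXiv:0704.0337.

[13] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).

[14] T. Luo, Z. Xin, and H. Zeng, arXiv:1402.3640; S. S. Ghoshal, A. Jana, and E. Wiedemann, arXiv:2103.16560; G.-Q. G. Chen and D. Yuan, arXiv:2611.11059.

[15] F. Chevy and S. Stringari, arXiv:cond-mat/0305559; Y. Wu, Astrophys. J. **635**, 674 (2005).

[16] R. Jain and B. W. Hindman, arXiv:2309.12903.

[17] H. P. Greenspan, J. Fluid Mech. **36**, 257 (1969).

[18] P.-L. Lions, *Mathematical Topics in Fluid Mechanics*, Vol. 2 (Oxford University Press, 1998); E. Feireisl, A. Novotný, and H. Petzeltová, J. Math. Fluid Mech. **3**, 358 (2001).
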